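\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\pmix}{p_{\mathrm{mix}}}
\newcommand{\pfh}{p_{\mathrm{FH}}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Sharp Extended Sensitivity Analysis for Heterogeneous\\ Unmeasured Confounding in Paired Studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended sensitivity analysis of Fogarty and Hasegawa bounds both the largest and the expected hidden bias in a paired study. Its $p$-value adds a constant to a maximized tail probability, and in general is computed by a large-sample approximation. We find the least favorable distributions of their model at every sample size. For signed rank statistics with nondecreasing scores, the worst-case null distribution is an explicit binomial mixture. It gives the smallest valid $p$-value based on the statistic, at the computational cost of an ordinary exact signed rank test. For arbitrary sum statistics, a single distribution with binary outcomes is least favorable and yields an exact calibration. Neither result requires a tuning constant. We then ask whether every sum statistic admits a test whose level is exact wherever the hidden bias is most adverse. We show that for the difference in means any such test is inconsistent. We also construct, for every sum statistic, a test that is valid at every sample size and, under mild conditions, has this exactness in the limit.
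\end{abstract}

\section{Introduction}

\subsection{A motivating example: Ability bias in sibling studies}

Siblings who differ in schooling may also differ in ability. In most families the difference is small, but in a few it is large. \citet{fh19} used this example to motivate a sensitivity analysis with two parameters: a bound $\Gamma$ on the bias in any pair, as in \citet{ros87}, and a bound $\bar\Gamma$ on the bias expected in a randomly drawn pair. Intelligence scores from the Wisconsin Longitudinal Study led them to the values $(\Gamma,\bar\Gamma)=(9.3,1.1)$.

A bound on an expectation does not bound a sample average. Following \citet{bb94}, Fogarty and Hasegawa form an upper limit for the average bias in the sample which fails with probability $\beta$. They maximize the $p$-value subject to that limit, and then add $\beta$. Their Proposition 1 states that the result is asymptotically valid. The procedure guards separately against an unlucky sample of biases and an unlucky treatment assignment, and this is costly. At $(9.3,1.1)$, with their choice $\beta=0.005$, Wilcoxon's test at nominal level $0.05$ has limiting size at most $0.008$ over the entire model (\S\ref{sec:compare}).

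\subsection{Existing approaches to heterogeneous bias}

\citet{fh19} note that concentration inequalities make their $p$-value valid in finite samples. They solve the resulting maximization exactly only for McNemar's test, and the term $\beta$ remains. Other work constrains the biases in the sample at hand. \citet[\S4]{ros87} lets a given fraction of pairs have unbounded bias, \citet{hs17} bound the sample average bias for binary outcomes, and \citet{wl25} give simultaneous inference for sample quantiles of the bias. \citet{lfx26} treat the confounder as random, but restrict its conditional law in each matched set, which is a different model. To our knowledge, no sharp analysis of the $(\Gamma,\bar\Gamma)$ model has been given for general outcomes.

\subsection{Attaining the nominal level}

Our starting point is that every distribution in the model can be generated by exposing a binomial number of pairs to bias and randomizing the rest. Averaging over this number, in place of bounding it, leads to four results.

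Proposition \ref{prop:rank} gives the exact worst-case distribution of a signed rank statistic with nondecreasing scores. For every data set, the resulting $p$-value is at most the finite-sample $p$-value of \citet{fh19}, whatever $\beta$ is used. Proposition \ref{prop:binary} covers all sum statistics, including those with data-dependent scores, by showing that binary outcomes are least favorable. Both results hold for any number of pairs and for the whole range of $(\Gamma,\bar\Gamma)$.

One would like more: a valid test, for each sum statistic, that rejects with probability exactly $\alpha$ whenever the bias is arranged most adversely, regardless of the distribution of the outcomes. Proposition \ref{prop:imposs} shows that for the difference in means this is incompatible with consistency. Proposition \ref{prop:adapt} shows that it can be achieved in the limit while keeping validity in finite samples.

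We review the model in \S\ref{sec:review}, and prove these results in \S\S\ref{sec:sharp}--\ref{sec:every}. Computation is discussed in \S\ref{sec:implement}, and the gain is quantified in \S\ref{sec:compare}.

\section{Extended sensitivity analysis for paired studies}\label{sec:review}

\subsection{A model bounding the maximal and expected bias}

In each of $I$ pairs, one individual is treated and the other is not, so the treatment indicators satisfy $Z_{i1}+Z_{i2}=1$. Let $\cA_i$ collect the observed covariates $X_{ij}$, unobserved covariates $U_{ij}$ and potential outcomes $(R_{Tij},R_{Cij})$ of pair $i$, and let $\cF_I=(\cA_1,\dots,\cA_I)$. The null hypothesis $H_0$ is sharp: $F_T(R_{Tij})=F_C(R_{Cij})$ for given functions $F_T$ and $F_C$. The adjusted response $F_{ij}=Z_{ij}F_T(R_{Tij})+(1-Z_{ij})F_C(R_{Cij})$ is observed, and under $H_0$ it is determined by $\cA_i$. Put $Y_i=(Z_{i1}-Z_{i2})(F_{i1}-F_{i2})$.

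Let $\Pi_i=\P(Z_{i1}=1\mid\cA_i)$ and $\Pi_i^*=\max(\Pi_i,1-\Pi_i)$. Fix $1\le\bar\Gamma\le\Gamma\le\infty$ with $\Gamma>1$, reading ratios at $\infty$ as limits. The null model $\cM(\Gamma,\bar\Gamma)$ consists of the laws under which the pairs are iid, $H_0$ holds, and
\[
\Pi_i^*\le\frac{\Gamma}{1+\Gamma},\qquad \E\,\Pi_i^*\le\frac{\bar\Gamma}{1+\bar\Gamma}.
\]
With $\Theta_i=2\Pi_i-1$, these bounds read
\begin{equation}\label{eq:model}
|\Theta_i|\le\rho,\quad \E|\Theta_i|\le\lambda\rho,\qquad\text{where}\quad
\rho=\frac{\Gamma-1}{\Gamma+1},\quad \lambda=\frac1\rho\cdot\frac{\bar\Gamma-1}{\bar\Gamma+1}\in[0,1].
\end{equation}
These are the properties used in the proof of Proposition 1 of \citet{fh19}. They derive them from a particular sampling scheme, to which we return in \S\ref{sec:sampling}.

\subsection{Sum statistics when $k$ pairs are biased}

A sum statistic is $\sum_{ij}Z_{ij}q_{ij}$, where each $q_{ij}$ may be any function of all the adjusted responses and observed covariates. Up to an additive term that does not depend on the assignment, it equals
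\[
T=\sum_{i=1}^I a_iS_i .
\]
Here $a_i=|q_{i1}-q_{i2}|/2$ is the \emph{score} of pair $i$. The sign $S_i$ is $1$ if the individual with the larger $q_{ij}$ is treated (individual 1 in a tie), and $-1$ otherwise. For the difference in means we take $T=\sum Y_i$. Large values of $T$ are evidence against $H_0$, and $0<\alpha<1$ is the nominal level.

Order the scores as $a_{(1)}\ge\dots\ge a_{(I)}$. Holding them fixed, let $T_k=\sum_j a_{(j)}\varepsilon_j$, where the $\varepsilon_j$ are independent signs with mean $\rho$ for $j\le k$ and mean $0$ for $j>k$. Define
\[
G_k(t,\zeta)=\P(T_k>t)+\zeta\,\P(T_k=t),\qquad p_k=G_k(T,\zeta),\qquad \bp=(p_0,\dots,p_I),
\]
where $\zeta$ is uniform on $(0,1)$ and independent of everything else. The variable $\zeta$ only removes discreteness. Setting $\zeta=1$ gives the usual tail probabilities and makes every test below more conservative. Then $p_0$ is the randomization $p$-value, and $p_I$ is the conventional bound at $\Gamma$.

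The next comparison is of the kind used by \citet[\S4]{ros87} and \citet{wl25}.

\begin{lemma}\label{lem:order}
Fix the scores. If the $S_i$ are independent with means in $[-\rho,\rho]$, at most $k$ of them nonzero, then $T$ is stochastically no larger than $T_k$. In particular, $p_0\le\dots\le p_I$.
\end{lemma}
\begin{proof}
Raising a mean increases $T$ stochastically, so we may suppose that $k$ means equal $\rho$ and the rest are $0$. Suppose $a_i\ge a_j$, $\E S_i=0$ and $\E S_j=\rho$. Exchanging these two means only moves probability from $(S_i,S_j)=(-1,1)$ to $(1,-1)$, which cannot decrease $T$. Finitely many exchanges lead to $T_k$. The last claim follows because $G_k(t,\zeta)$ is the expectation of a nondecreasing function of $T_k$.
\end{proof}

\subsection{Inference through an uncertainty set}\label{sec:fh}

For $\bar\Gamma<\Gamma$, the $p$-value $\pfh$ of \citet{fh19} is $\beta$ plus the largest tail probability of $T$ over assignment probabilities that satisfy $\pi_i^*\le\Gamma/(1+\Gamma)$ and $I^{-1}\sum\pi_i^*\le\bar\pi_\beta$. Here $\bar\pi_\beta$ is an upper $1-\beta$ limit for $I^{-1}\sum\Pi_i^*$. Let $k_\beta$ be the largest $k\le I$ with $1/2+k\rho/(2I)\le\bar\pi_\beta$. The probabilities that define $T_{k_\beta}$ are feasible, so
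\begin{equation}\label{eq:fh}
\pfh\ge p_{k_\beta}+\beta .
\end{equation}
The model allows $\Pi_i^*$ to equal $(1+\rho)/2$ with probability $\lambda$, and $1/2$ otherwise. Hence any limit $\bar\pi_\beta$ with finite-sample coverage satisfies
\begin{equation}\label{eq:cover}
\P\{\mathrm{Bin}(I,\lambda)>k_\beta\}\le\beta .
\end{equation}
Their default limit, based on the central limit theorem, satisfies \eqref{eq:cover} up to $o(1)$.

\section{A sharp extended sensitivity analysis}\label{sec:sharp}

\subsection{A binomial number of biased pairs}

The following device is familiar from contamination models in robust testing \citep{hub65,yz04}.

\begin{lemma}\label{lem:latent}
Every law in $\cM(\Gamma,\bar\Gamma)$ can be realized together with Bernoulli$(\lambda)$ variables $\bB=(B_1,\dots,B_I)$ so that the triples $(\cA_i,Z_{i1},B_i)$ are iid and, with $K=\sum B_i$, the following holds. Given $(\cF_I,\bB)$, the statistic $T$ is stochastically no larger than $T_K$, and
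\begin{equation}\label{eq:super}
\P(p_K\le u\mid\cF_I,\bB)\le u\qquad(u\ge0).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:model} there is $c\in[0,1]$ such that $L_i=|\Theta_i|/\rho+c(1-|\Theta_i|/\rho)$ has mean $\lambda$. Given $\cA_i$, draw $B_i$ from Bernoulli$(L_i)$. Then draw the sign $Z_{i1}-Z_{i2}$ with mean $B_i\Theta_i/L_i$, where $0/0=0$. Given $\cA_i$ alone this sign has mean $\Theta_i$, so the original law is reproduced.

Given $(\cF_I,\bB)$, the $q_{ij}$ are fixed and the $S_i$ are independent, with means at most $\rho B_i$ in absolute value. Lemma \ref{lem:order} gives the stochastic bound. Finally, $G_K(t,\zeta)$ is nonincreasing in $t$ and $G_K(T_K,\zeta)$ is conditionally uniform, which gives \eqref{eq:super}.
\end{proof}

Write $b_k=\binom Ik\lambda^k(1-\lambda)^{I-k}$ for $\P(K=k)$. Call a law in $\cM(\Gamma,\bar\Gamma)$ \emph{extremal} for $T$ if the $B_i$ can be chosen with two further properties:
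\begin{itemize}
\item[(i)] $\E(S_i\mid\cF_I,\bB)=\rho B_i$ whenever $a_i>0$;
\item[(ii)] $a_i\ge a_j$ whenever $B_i=1$ and $B_j=0$.
\end{itemize}
Such a law places all the permitted bias on the pairs with the largest scores. Under it, $T$ has the conditional distribution of $T_K$, and $p_K$ is uniform and independent of $K$.

Extremal laws are plentiful. Suppose that $a_i$ is a nondecreasing, possibly data-dependent, function of $|Y_i|$, and that $S_i=\mathrm{sign}(Y_i)$ when $a_i>0$. This holds for the difference in means and for Huber's $M$-statistics. It holds for signed rank statistics with nondecreasing scores when $|Y_i|$ is continuous. Given any such distribution for $|Y_i|$, draw $V_i$ uniformly and let $|Y_i|$ be its upper $V_i$ quantile. Let $B_i$ indicate $V_i\le\lambda$, and give the sign of $Y_i$ mean $\rho B_i$. The resulting law is extremal.

\subsection{The worst-case distribution of a signed rank statistic}

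Define the mixture $p$-value
\[
\pmix=\sum_{k=0}^I b_k\,p_k .
\]
The next result applies when the ordered scores are constants. Examples are all signed rank statistics with ties broken by index, including those computed from covariance-adjusted residuals.

\begin{proposition}\label{prop:rank}
Suppose that $a_{(1)},\dots,a_{(I)}$ are not random. For every $I$, every $t$ and every law in $\cM(\Gamma,\bar\Gamma)$,
\begin{equation}\label{eq:rank}
\P(T\ge t)\le\sum_{k=0}^I b_k\,\P(T_k\ge t)\qquad\text{and}\qquad \P(\pmix\le\alpha)\le\alpha .
\end{equation}
Both are equalities at every extremal law. If $\bar\Gamma<\Gamma$ and \eqref{eq:cover} holds, then $\pmix\le\pfh$ for every data set.
\end{proposition}
\begin{proof}
The law of $T_k$ does not depend on $\cF_I$. Averaging the bound of Lemma \ref{lem:latent} therefore shows that $T$ is stochastically no larger than the mixture of the $T_k$ with weights $b_k$. At an extremal law, $T$ has exactly this distribution. Since $\pmix$ is the randomized upper tail probability of the mixture, evaluated at $T$, both parts of \eqref{eq:rank} and the cases of equality follow. By Lemma \ref{lem:order}, $\pmix\le p_{k_\beta}+\P(K>k_\beta)$, which is at most $\pfh$ by \eqref{eq:fh} and \eqref{eq:cover}.
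\end{proof}

For Wilcoxon's statistic, or any signed rank statistic with nondecreasing scores, the mixture tail in \eqref{eq:rank} is thus the maximum of $\P(T\ge t)$ over the model. Hence $\pmix$, computed with $\zeta=1$, is the smallest valid $p$-value that is a nonincreasing function of $T$. It equals $p_0$ when $\bar\Gamma=1$ and $p_I$ when $\bar\Gamma=\Gamma$.

\subsection{Arbitrary sum statistics: Binary outcomes are least favorable}

Data-dependent scores can carry information about $K$, and then the preceding argument fails. We show that the vector $\bp$ nevertheless has a least favorable distribution. Define the \emph{binary law} by
\[
\P(Y_i=\pm1)=\lambda(1\pm\rho)/2,\qquad \P(Y_i=0)=1-\lambda .
\]
It is extremal for the difference in means, with $B_i=|Y_i|$.

For $0\le n\le I$ and $0\le v\le1$, let $\phi_{n,v}$ be the randomized sign test that rejects when many of $n$ independent signs are positive, and that has rejection probability $v$ when all $n$ have mean $\rho$. If $\rho=1$, we take the test that rejects with probability $v$ when all are positive, and never otherwise. Let $\psi_{n,k}(v)$ be its rejection probability when $\min(k,n)$ of the signs have mean $\rho$ and the others have mean $0$. Then $\psi_{n,k}$ is nondecreasing and $\psi_{n,k}(v)\le v$, with equality for $k\ge n$.

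For a function $f$ on $[0,1]^{I+1}$ that is nondecreasing in each argument, put
\begin{equation}\label{eq:C}
C_f(u)=\sum_{n=0}^I b_n\,\P\big[f\{\psi_{n,0}(V),\dots,\psi_{n,I}(V)\}\le u\big],\qquad V\sim\mathrm{Uniform}(0,1).
\end{equation}
This distribution function depends only on $f$, $I$, $\Gamma$ and $\bar\Gamma$.

\begin{proposition}\label{prop:binary}
For every $I$, every sum statistic, every measurable nondecreasing $f$ and every law in $\cM(\Gamma,\bar\Gamma)$,
\begin{equation}\label{eq:binary}
\P\{f(\bp)\le u\}\le C_f(u)\qquad\text{for all }u.
\end{equation}
Consequently $C_f\{f(\bp)\}$ is a valid $p$-value. Equality holds in \eqref{eq:binary}, for all $f$ and $u$, for the difference in means under the binary law.
\end{proposition}
\begin{proof}
We first show that, for every data set and all $n$ and $k$,
\begin{equation}\label{eq:roc}
p_k\ge\psi_{n,k}(p_n).
\end{equation}
For $k\ge n$ this is Lemma \ref{lem:order}, so let $k<n$. Fix the scores and the observed $(T,\zeta)$. For $s\in\{-1,1\}^I$, let $\varphi(s)$ equal $1$, $\zeta$ or $0$ according as $\sum_j a_{(j)}s_j$ is greater than, equal to or less than $T$. Let $P_J$ be the law of independent signs with mean $\rho$ on the set $J$ and mean $0$ elsewhere. Write $[n]=\{1,\dots,n\}$, and let $\bar P$ be the average of $P_J$ over the $k$-element subsets $J$ of $[n]$. Then $\int\varphi\,dP_{[n]}=p_n$, and Lemma \ref{lem:order} gives $\int\varphi\,d\bar P\le p_k$.

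If $\rho<1$, then
\[
\frac{d\bar P}{dP_{[n]}}(s)=\binom nk^{-1}\sum_{J}\ \prod_{j\in[n]\setminus J}(1+\rho s_j)^{-1}.
\]
This ratio is symmetric in $s_1,\dots,s_n$ and nonincreasing in each of them. It is therefore a nonincreasing function of the number of positive signs among them. By the Neyman--Pearson lemma, $\phi_{n,v}$ minimizes the rejection probability under $\bar P$ among tests with rejection probability $v$ under $P_{[n]}$. The minimum is $\psi_{n,k}(v)$, because the number of positive signs has the same law under each $P_J$. Taking $v=p_n$ proves \eqref{eq:roc}. If $\rho=1$, then \eqref{eq:roc} follows from $\bar P\ge2^{k-n}P_{[n]}$ and $\psi_{n,k}(v)=2^{k-n}v$.

Now take $n=K$ in \eqref{eq:roc}, which gives $f(\bp)\ge f\{\psi_{K,0}(p_K),\dots,\psi_{K,I}(p_K)\}$. The right side is nondecreasing in $p_K$. By \eqref{eq:super}, given $K$, the variable $p_K$ is stochastically at least uniform. This proves \eqref{eq:binary}. Thus $f(\bp)$ is stochastically at least as large as a variable with distribution function $C_f$, and so $\P[C_f\{f(\bp)\}\le\alpha]\le\alpha$.

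Under the binary law, $K$ scores equal $1$ and the others vanish. Then $\varphi$ is the sign test $\phi_{K,p_K}$, so $p_k=\psi_{K,k}(p_K)$ for all $k$. As $p_K$ is uniform and independent of $K$, equality holds in \eqref{eq:binary}.
\end{proof}

A monotone rule based on $\bp$ is therefore valid for all sum statistics if and only if it is valid for McNemar's statistic under one known distribution. Two choices of $f$ are of particular interest.

First take $f(\bp)=p_{k_\beta}$. Then $C_f(u)\le u+\P(K>k_\beta)$. Under \eqref{eq:cover}, the calibrated $p$-value is at most $\pfh$ for every sum statistic and every data set, and it involves no maximization.

Next take $f(\bp)=\pmix$, and write $C$ for $C_f$. This needs no $\beta$. When $b_n>0$, the function $v\mapsto\sum_kb_k\psi_{n,k}(v)$ is strictly increasing. So $C$ is continuous, and for the difference in means the test $C(\pmix)\le\alpha$ has size exactly $\alpha$. The calibration cannot be omitted when $0<\lambda<1$. Indeed, $\psi_{n,k}(v)=(1+\rho)^{k-n}v<v$ for $k<n$ and small $v>0$, so $\E\,\pmix<1/2$ under the binary law. Its cost is limited, since
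\[
C(u)\le u\{1+\log(1/u)\}\qquad(0<u\le1).
\]
To see this, note that $\sum_kb_k\psi_{K,k}(V)\ge V\sum_{k\ge K}b_k$. The right side is stochastically at least a product of two independent uniform variables, as in Fisher's method of combining $p$-values.

\subsection{On sharpness under other sampling schemes}\label{sec:sampling}

\citet{fh19} form a pair by drawing a treated individual, and then independently drawing a control with the same $X$. They assume strong ignorability given $(X,U)$ and
\[
\mathrm{logit}\,\P(Z=1\mid X,U)=\kappa(X)+U\log\Gamma,\qquad 0\le U\le1,\quad\Gamma<\infty .
\]
Then $\Pi_i=\Gamma^{U_{i1}}/(\Gamma^{U_{i1}}+\Gamma^{U_{i2}})$. Let $\cM_0(\Gamma,\bar\Gamma)$ consist of the laws in $\cM(\Gamma,\bar\Gamma)$ that arise in this way. Our tests are valid in this submodel, but sharpness needs an argument. The next lemma is related to the extremal role of binary confounders in \citet{wk06}, and to the gains from independent sampling found by \citet{yad22}.

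\begin{lemma}\label{lem:root}
We have $\cM_0(\Gamma,\bar\Gamma)=\cM_0\{\Gamma,\min(\bar\Gamma,\sqrt\Gamma)\}$. If $\bar\Gamma\le\sqrt\Gamma$, then $\cM_0(\Gamma,\bar\Gamma)$ contains the binary law. It also contains a law that is extremal for every signed rank statistic with nondecreasing scores.
\end{lemma}
\begin{proof}
Condition on $X$. Let $\Lambda$ and $\Lambda'$ be independent, with the law of $\Gamma^U$ among controls, and write $\E\Lambda=1+(\Gamma-1)s$. Relative to this law, the law among the treated has density $\Lambda/\E\Lambda$. By symmetry and then Jensen's inequality,
\begin{align*}
\E|\Theta_i|&=\E\left\{\frac{\Lambda}{\E\Lambda}\,\frac{|\Lambda-\Lambda'|}{\Lambda+\Lambda'}\right\}
=\frac{\E|\Lambda-\Lambda'|}{2\,\E\Lambda}\\
&=\frac{1}{\E\Lambda}\int_1^\Gamma\P(\Lambda>t)\P(\Lambda\le t)\,dt
\le\frac{(\Gamma-1)s(1-s)}{1+(\Gamma-1)s},
\end{align*}
with equality when $U\in\{0,1\}$. The last expression vanishes at $s=0$. Its maximum is $(\sqrt\Gamma-1)/(\sqrt\Gamma+1)$, attained at $s=1/(1+\sqrt\Gamma)$. This proves the first claim.

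If $\bar\Gamma\le\sqrt\Gamma$, take $X$ constant and $U\in\{0,1\}$, and choose $s$ so that $\E|\Theta_i|=\lambda\rho$. Then $B_i=|U_{i1}-U_{i2}|$ is Bernoulli$(\lambda)$. The responses $F_{ij}=U_{ij}$ give the binary law. Alternatively, let $F_{ij}=2U_{ij}+V_{ij}$, with the $V_{ij}$ independent and uniform on $(0,1)$. Then $|Y_i|$ is continuous and exceeds $1$ exactly when $B_i=1$, and the sign of $Y_i$ has conditional mean $\rho B_i$.
\end{proof}

Propositions \ref{prop:rank} and \ref{prop:binary} are thus sharp under the original sampling scheme as well, once $\bar\Gamma$ is replaced by $\min(\bar\Gamma,\sqrt\Gamma)$.

The model can also be enlarged. Let the pairs be independent but not identically distributed, with $|\Theta_i|\le\rho$ and $I^{-1}\sum\E|\Theta_i|\le\lambda\rho$. This includes a fixed study population with a bound on its average bias. The proof of Lemma \ref{lem:latent} now makes $K$ a sum of independent Bernoulli variables with $\E K=\lambda I$. So the first bound in \eqref{eq:rank} and the bound \eqref{eq:binary} hold, with the law of $K$ replacing the binomial weights in \eqref{eq:rank} and \eqref{eq:C}. By \citet[Corollary 2.1]{hoe56}, the expectation of any function of such a $K$ is maximized by success probabilities that take at most one value other than $0$ and $1$. Maximizing over these $O(I^2)$ laws gives $p$-values that are valid for superpopulations and fixed populations alike. The maximized bounds are attained in the enlarged model: give the $B_i$ the maximizing probabilities and the signs mean $\rho B_i$, with $|Y_i|=B_i$ for \eqref{eq:binary}, and with $|Y_i|$ uniform on $(B_i,B_i+1)$ for signed ranks with nondecreasing scores.

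\section{Exactness at every extremal law}\label{sec:every}

We return to $\cM(\Gamma,\bar\Gamma)$ and take $0<\lambda<1$, since otherwise $K$ is known. Proposition \ref{prop:binary} gives exactness at one extremal law, and its tests may be conservative at others. We now ask for exactness at all of them.

\subsection{An obstruction in finite samples}

\begin{proposition}\label{prop:imposs}
There is a distribution $P_1$ for $Y_i$ on $\{\pm1,\pm2\}$ with the following properties. For every $I$, any test based on $Y_1,\dots,Y_I$, randomized or not, that has rejection probability $\alpha$ at every law extremal for the difference in means has power exactly $\alpha$ against $P_1$. Yet there are valid tests whose power against $P_1$ tends to one.
\end{proposition}
\begin{proof}
Consider the family
\[
\P(Y_i=\pm2)=\frac{w(1\pm\rho)}2,\qquad \P(Y_i=\pm1)=\frac{1-w\pm\rho(\lambda-w)}2 .
\]
As $\lambda<1$, these are probabilities for $0\le w\le w_1$, for some $w_1>\lambda$. For $w\le\lambda$ the law is extremal: the biased pairs are those with $|Y_i|=2$, together with a mass $\lambda-w$ of those with $|Y_i|=1$. The rejection probability of any test is a polynomial in $w$. If it equals $\alpha$ on $[0,\lambda]$, it equals $\alpha$ at $w_1$.

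Let $P_1$ be the law at $w_1$. Its mean is $\rho(\lambda+w_1)>2\lambda\rho$. Every null law with $|Y_i|\le2$ has $\E Y_i\le2\,\E|\Theta_i|\le2\lambda\rho$. So the test that rejects when $\max|Y_i|\le2$ and $I^{-1}\sum Y_i\ge2\lambda\rho+2(\alpha I)^{-1/2}$ is valid, by Chebyshev's inequality, and is consistent against $P_1$.
\end{proof}

\citet{and12} describes a comparable failure of tests of moment inequalities that are exact on the boundary of the null hypothesis. We therefore keep validity in finite samples, and ask for exactness only in the limit.

\subsection{A valid test that is exact in the limit}

We compare each $p_k$ with its own critical level, and require these levels to average to at most $\alpha$ over $K$. This borrows the conditional error function of adaptive trials \citep{ph95}, with the difference that $K$ is unobserved. The best levels depend on the distribution of the scores. We estimate it from subsets of pairs that are too small to influence $K$ appreciably.

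Suppose that the rule defining the scores applies to any number of pairs. Let $Q_I(u)=a_{(\lceil Iu\rceil)}$ for $0<u<1$, let $\|\cdot\|$ be the norm of $L^2(0,1)$, and let $\bar\Phi$ be the standard normal upper tail. Define
\[
\nu=\sqrt{\lambda(1-\lambda)},\qquad x_k=\frac{k-\lambda I}{\nu\sqrt I},\qquad
\sigma(Q)^2=\int_0^1Q^2-\rho^2\int_0^\lambda Q^2 .
\]
Put $m=\lfloor I^{1/3}\rfloor$, $\epsilon=1/\log(I+2)$ and $h=\epsilon\nu^2$. Fix a nonempty collection $\cJ$ of $m$-element subsets of $\{1,\dots,I\}$, such as disjoint blocks or all such subsets. For $J\in\cJ$, let $Q_J$ be the analogue of $Q_I$ computed from the pairs in $J$ alone. Let $\sigma_J=\sigma(Q_J)$, replaced by $1$ if it vanishes, and set
\[
\tau_J^{\pm}=\rho\nu\,Q_J(\lambda\mp h),\qquad g_J(x)=\max(\tau_J^+x,\tau_J^-x),\qquad
\alpha_J(k)=\bar\Phi\left\{\frac{\xi_J-g_J(x_k)}{\sigma_J}\right\}.
\]
Here $\xi_J$ is the unique number for which $\alpha_J(m+K')$ has mean $(1-\epsilon)\alpha$ when $K'\sim\mathrm{Bin}(I-m,\lambda)$ and $Q_J$ is held fixed. The test rejects $H_0$ when
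\begin{equation}\label{eq:test}
p_k\le\hat\alpha(k):=\epsilon\alpha\,\frac{1+x_k^2}{2}+\frac1{|\cJ|}\sum_{J\in\cJ}\alpha_J(k)\qquad\text{for all }k=0,\dots,I .
\end{equation}

Validity will need no condition on the scores. For the limiting statements we assume that, for some nonincreasing $Q\ge0$ and some $\delta>0$,
\begin{equation}\label{eq:R}
\int_0^1Q^{2+\delta}<\infty,\qquad \sigma:=\sigma(Q)>0,\qquad \E\min(1,\|Q_I-Q\|)=O(I^{-\delta}).
\end{equation}
Appendix \ref{app} checks this for the usual statistics. For the difference in means, $\sigma>0$ and a finite moment of any order above two suffice. Using the one-sided limits of $Q$ at $\lambda$, put
\[
\tau^+=\rho\nu\,Q(\lambda-),\qquad\tau^-=\rho\nu\,Q(\lambda+),\qquad g(x)=\max(\tau^+x,\tau^-x).
\]
Let $\xi$ be the upper $\alpha$ quantile of $\sigma W+g(W')$, where $W$ and $W'$ are independent standard normal variables. Define the deviate
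\[
D_I=I^{-1/2}\Big(T-\rho I\int_0^\lambda Q_I\Big).
\]
Call the statistic \emph{pairwise} if $(q_{i1},q_{i2})$ is a fixed function of pair $i$ alone, as it is for the difference in means and for McNemar's statistic.

\begin{proposition}\label{prop:adapt}
Consider any sum statistic.
\begin{itemize}
\item[(a)] For every $I$ and every law in $\cM(\Gamma,\bar\Gamma)$, the test \eqref{eq:test} rejects with probability at most $\alpha$.
\item[(b)] Suppose that the pairs are iid and \eqref{eq:R} holds, whether or not $H_0$ does. For each $\eta>0$, with probability tending to one, the test rejects if $D_I\ge\xi+\eta$ and does not reject if $D_I\le\xi-\eta$.
\item[(c)] At every extremal law satisfying \eqref{eq:R}, the rejection probability tends to $\alpha$, provided that the statistic is pairwise or $Q$ is continuous at $\lambda$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Rejection implies $p_K\le\hat\alpha(K)$, and the function $\hat\alpha$ is determined by $\cF_I$. By \eqref{eq:super}, the rejection probability is at most $\E\,\hat\alpha(K)$. Since $\E x_K^2=1$, the first term of $\hat\alpha(K)$ has mean $\epsilon\alpha$. For each $J$, the function $\alpha_J$ is nondecreasing and $K\le m+\sum_{i\notin J}B_i$. This last sum is $\mathrm{Bin}(I-m,\lambda)$ and is independent of the pairs in $J$. Hence $\E\,\alpha_J(K)\le(1-\epsilon)\alpha$, and $\E\,\hat\alpha(K)\le\alpha$.

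(b) Write $r_I$ for any nonnegative deterministic sequence that is $O(I^{-c})$ for some $c>0$. It may change from line to line. It absorbs powers of $\log I$, and $r_I=o(\epsilon)$. Call $J$ \emph{good} if $\|Q_J-Q\|\le m^{-\delta/2}$. By \eqref{eq:R} and Markov's inequality, with probability tending to one, $\|Q_I-Q\|\le I^{-\delta/2}$ and all but a fraction $m^{-\delta/4}$ of the sets in $\cJ$ are good. We work on this event. All estimates below are uniform over good $J$.

\emph{The estimated constants.} Nonincreasing functions $f_1$ and $f_2$ satisfy
\begin{equation}\label{eq:mono}
f_1(u)\le f_2(u-s)+s^{-1/2}\|f_1-f_2\|\qquad(0<s<u<1),
\end{equation}
because $f_1-f_2\ge f_1(u)-f_2(u-s)$ throughout $(u-s,u)$. Apply this to $Q_I$ and $Q_J$, in both orders, with $s=h$. This gives
\begin{equation}\label{eq:bracket}
\tau_J^--r_I\le\rho\nu\,Q_I(\lambda)\le\tau_J^++r_I .
\end{equation}
Applying it to $Q_J$ and $Q$, in both orders, with $s=h/2$ gives $\tau_J^\pm\to\tau^\pm$. Also $|\sigma_J-\sigma|\le r_I$, since $\sigma(\cdot)$ is a seminorm bounded by $\|\cdot\|$. As $m=o(\sqrt I)$, the variable $x_{m+K'}$ is asymptotically standard normal. So for each fixed $y$, the mean over $K'$ of $\bar\Phi[\{y-g_J(x_{m+K'})\}/\sigma_J]$ tends to $\P\{\sigma W+g(W')\ge y\}$. This limit is continuous and strictly decreasing in $y$, and therefore $\xi_J\to\xi$.

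\emph{The values $p_k$.} If $x_k^2>2/(\epsilon\alpha)$, then $\hat\alpha(k)>1$ and the $k$th condition in \eqref{eq:test} holds automatically. For the remaining $k$ we have $|x_k|=O(\sqrt{\log I})$ and $|k/I-\lambda|\le r_I$. The variance of $T_k/\sqrt I$ is $\int_0^1Q_I^2-\rho^2\int_0^{k/I}Q_I^2$, which is then within $r_I$ of $\sigma^2$. By H\"older's inequality,
\[
\frac{a_{(1)}}{\sqrt I}\le\|Q_I-Q\|+\Big(\int_0^{1/I}Q^2\Big)^{1/2}\le r_I .
\]
The Berry--Esseen theorem now shows that $(T_k-\E T_k)/\sqrt I$ is within $r_I$ of $N(0,\sigma^2)$ in Kolmogorov distance. Since $\E T_k=\rho I\int_0^{k/I}Q_I$, we have, uniformly over these $k$,
\begin{equation}\label{eq:BE}
\left|p_k-\bar\Phi\left(\frac{D_I-\Delta_k}{\sigma}\right)\right|\le r_I,\qquad
\Delta_k=\rho\sqrt I\int_\lambda^{k/I}Q_I .
\end{equation}

\emph{The decision.} Monotonicity of $Q_I$ and \eqref{eq:bracket} give, for either sign of $x_k$,
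\[
\Delta_k\le\rho\nu\,Q_I(\lambda)\,x_k\le g_J(x_k)+r_I .
\]
Suppose $D_I\ge\xi+\eta$. For large $I$ we then have $D_I\ge\xi_J$, and so $p_k\le\alpha_J(k)+r_I$, for every good $J$. Here we used $\sup_y|\bar\Phi(y/\sigma)-\bar\Phi(y/\sigma_J)|\le r_I$. Averaging over $\cJ$ adds at most $m^{-\delta/4}$ to the error. The total error is eventually below $\epsilon\alpha/2$, so \eqref{eq:test} holds.

Suppose instead $D_I\le\xi-\eta$, and take $k=\lceil\lambda I\rceil$. Then $p_k\ge\bar\Phi\{(\xi-\eta)/\sigma\}-o(1)$, while $\hat\alpha(k)\to\bar\Phi(\xi/\sigma)$. So \eqref{eq:test} fails for large $I$.

(c) At an extremal law, $T$ is distributed as $T_K$ given $(\cF_I,\bB)$. By the normal approximation above, the conditional law of $D_I-\Delta_K$ converges in probability to $N(0,\sigma^2)$. The variable $x_K$ is a function of $\bB$ and is asymptotically standard normal. By (b), it is therefore enough to show that $\Delta_K=g(x_K)+o_p(1)$.

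By \eqref{eq:mono}, on the interval between $\lambda$ and $K/I$ the function $Q_I$ lies between $Q(\lambda+)-o_p(1)$ and $Q(\lambda-)+o_p(1)$. This settles the case in which $Q$ is continuous at $\lambda$. If the statistic is pairwise, the $(a_i,B_i)$ are iid and $Q$ is the upper quantile function of $a_i$. Property (ii) and $\P(B_i=1)=\lambda$ then force $a_i\ge Q(\lambda-)$ when $B_i=1$, and $a_i\le Q(\lambda+)$ when $B_i=0$, almost surely. So on that interval $Q_I=Q(\lambda-)+o_p(1)$ if $K>\lambda I$, and $Q_I=Q(\lambda+)+o_p(1)$ if $K<\lambda I$. This is the required expansion.
\end{proof}

\section{Implementation through convolution}\label{sec:implement}

None of our procedures optimizes over assignment probabilities. Suppose that the scores are integers with sum $M$. Successive convolution gives, for all $k$, the law of $\sum_{j\le k}a_{(j)}\varepsilon_j$ with biased signs and the tail probabilities of $\sum_{j>k}a_{(j)}\varepsilon_j$ with fair signs. Each $p_k$ is an inner product of these two arrays. All of $\bp$ is thus obtained in $O(IM)$ arithmetic operations. For Wilcoxon's statistic this is $O(I^3)$, the same order as the usual recursion for its randomization distribution.

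Real scores may be rounded to multiples of $1/I$. The rounded statistic is again a sum statistic, so validity remains exact. Rounding preserves \eqref{eq:R} and changes $D_I$ by at most $2/\sqrt I$.

The functions $\psi_{n,k}$ are piecewise linear, with knots at the tail probabilities of $\mathrm{Bin}\{n,(1+\rho)/2\}$. Their values at the knots are tail probabilities of sums of two binomial variables. Hence $C$ can also be tabulated in $O(I^3)$ operations, before the data are seen.

\section{Comparison with the uncertainty set approach}\label{sec:compare}

\subsection{Type I error rates}

Assume \eqref{eq:R}, and that $Q$ is continuous at $\lambda$. For a given $Q$ this excludes at most countably many $\lambda$. Write $\tau=\tau^+=\tau^-$ and $z_\alpha=\bar\Phi^{-1}(\alpha)$, and let $0<\beta<\alpha\le1/2$. The limiting critical value of \eqref{eq:test} for $D_I$ is
\[
\xi=z_\alpha\sqrt{\sigma^2+\tau^2}.
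\]
By \eqref{eq:cover}, or its asymptotic version, $x_{k_\beta}\ge z_\beta-o(1)$. It then follows from \eqref{eq:fh}, Lemma \ref{lem:order} and \eqref{eq:BE} that $\pfh\le\alpha$ requires $D_I\ge\xi_{\mathrm{FH}}-o_p(1)$, where
\[
\xi_{\mathrm{FH}}=z_{\alpha-\beta}\,\sigma+z_\beta\,\tau>z_\alpha(\sigma+\tau)\ge\xi .
\]
The uncertainty set adds two standard deviations where it suffices to add the variances. For every fixed $\beta$, the probability that it leads to rejection while \eqref{eq:test} does not tends to zero.

Table \ref{tab} evaluates these formulas. For Wilcoxon's statistic, Proposition \ref{prop:rank} shows that the last column bounds the limiting size over the whole model, whereas $\pmix$ has size exactly $0.05$ for every $I$.

\begin{table}[ht]
\centering
\begin{tabular}{llccccc}
\hline
$(\Gamma,\bar\Gamma)$ & Statistic & $\sigma$ & $\tau$ & $\xi$ & $\xi_{\mathrm{FH}}$ & Bound on level\\
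\hline
$(9.3,1.1)$ & Wilcoxon & 0.545 & 0.179 & 0.94 & 1.38 & 0.008\\
 & Difference in means & 0.893 & 0.359 & 1.58 & 2.44 & 0.006\\
$(2,1.4)$ & Wilcoxon & 0.549 & 0.083 & 0.91 & 1.14 & 0.020\\
 & Difference in means & 0.947 & 0.112 & 1.57 & 1.90 & 0.023\\
\hline
\end{tabular}
\caption{Limiting critical values at $\alpha=0.05$ and $\beta=0.005$. Wilcoxon's statistic has $Q(u)=1-u$. For the difference in means, $|Y_i|$ is standard half-normal. The last column is $\bar\Phi\{\xi_{\mathrm{FH}}/(\sigma^2+\tau^2)^{1/2}\}$, which bounds the limiting probability that $\pfh\le0.05$ at an extremal law.}
\label{tab}
\end{table}

\subsection{Local power}

The critical value $\xi$ cannot be lowered, by Proposition \ref{prop:adapt}(c) and its proof. For pairwise statistics, a test of a different form cannot be uniformly better either. At an extremal law, with $c=Q(\lambda)$, that proof gives $D_I=I^{-1/2}\sum\ell_i+o_p(1)$, where
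\[
\ell_i=a_i(S_i-\rho B_i)+\rho c(B_i-\lambda)=a_iS_i-\rho\max(a_i-c,0)-\lambda\rho c .
\]
The variables $\ell_i$ are observable and iid, with mean zero and variance $\sigma^2+\tau^2$. Take a family of laws for the observed pair that passes through the extremal law and is differentiable in quadratic mean there, with score $\ell_i$. At parameter $t/\sqrt I$, with $t>0$, the log likelihood ratio is $tD_I-t^2(\sigma^2+\tau^2)/2+o_p(1)$ \citep[Theorem 7.2]{vdv98}. So \eqref{eq:test} is asymptotically equivalent to the Neyman--Pearson test, and no level-$\alpha$ test has greater limiting power against these alternatives.

\section{Concluding remarks}

A bound on the expected bias amounts to a binomial number of biased pairs. For signed rank statistics, averaging over that number solves the extended sensitivity analysis exactly, and we recommend $\pmix$. For other sum statistics, $C(\pmix)$ is valid at every sample size and needs no tuning.

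Three limitations should be noted. The test \eqref{eq:test} shows that finite-sample validity has no limiting cost, but its constants were chosen for ease of proof, and it may be quite conservative in small studies. Its limiting exactness uses slightly more than a finite variance. Finally, our bounds are sharp over models in which the pairs may be random. The versions in \S\ref{sec:sampling} are valid for a single fixed study population, but need not be sharp for it.

\appendix
\section{Convergence of the Score Distribution}\label{app}

We verify the first and third parts of \eqref{eq:R}. The second holds whenever $Q$ is not almost everywhere zero and $\Gamma<\infty$.

Let the scores be iid with $\E a_i^{2+\delta'}<\infty$ for some $\delta'>0$, and let $Q$ be their upper quantile function. Let $\bar F$ and $\bar F_I$ be the true and empirical survival functions of $a_i^2$. Since $(x-y)^2\le|x^2-y^2|$ for $x,y\ge0$,
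\[
\|Q_I-Q\|^2\le\int_0^1|Q_I^2-Q^2|=\int_0^\infty|\bar F_I-\bar F| .
\]
For $0<c\le1/2$ we have $\E|\bar F_I-\bar F|\le\min\{2\bar F,(\bar F/I)^{1/2}\}\le2\bar F^{1-c}I^{-c}$. By Markov's inequality, $\bar F^{1-c}$ is integrable once $(1-c)(1+\delta'/2)>1$. This gives \eqref{eq:R} with $\delta=\min(\delta',c/2)$.

Sorting two vectors does not increase their Euclidean distance. So \eqref{eq:R} persists if the scores $a_i$ are replaced by scores $a_i'$ for which $\E\min[1,\{I^{-1}\sum(a_i-a_i')^2\}^{1/2}]$ decays as a power of $I$. This covers Lipschitz functions of normalized midranks, by the Dvoretzky--Kiefer--Wolfowitz inequality. It also covers Huber scores with an estimated positive scale, and linear regression residuals with $2+\delta'$ moments and square-integrable covariates, provided that the error $e_I$ of the estimated parameter has $\E\min(1,|e_I|)$ decaying as a power of $I$.

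\end{document}
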